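\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\problem}[3]{\par\medskip\noindent\textsc{#1}\\
\textbf{Instance:} #2\\ \textbf{Question:} #3\par\medskip}

\title{The Dimension Problem for Orders of Height Two\\
-- A Proof with One Gadget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}
Felsner, Musta\c{t}\u{a} and Pergel proved that it is NP-complete to
decide whether a partial order of height 2 has dimension at most 3, even
if its comparability graph has maximum degree 5 and large girth. We give
a simpler proof, which also lowers the degree bound to 4.

The reduction uses a single tree on eight vertices. With one path added
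it is a clause gadget, and with two it is a variable gadget. Both are
controlled by the fact that an induced tree, projected from $\RR^3$ to a
plane, encloses no hole. All representations of the gadgets are read off
from one table of coordinates.

\medskip\noindent
\textbf{Mathematics Subject Classification:} 06A07, 68Q17, 05C62.\\
\textbf{Keywords:} order dimension, NP-completeness, triangle containment.

\section{Introduction}

A \emph{realizer} of a finite partial order $P$ is a set of linear
extensions with intersection $P$. Following Dushnik and Miller~\cite{DM},
the least size of a realizer is the \emph{dimension} of $P$. Equivalently,
$\dim(P)\le t$ if $P$ is isomorphic to a suborder of $\RR^t$ with the
componentwise order.

Yannakakis~\cite{Y} proved that testing $\dim(P)\le t$ is NP-complete for
each $t\ge3$, and that for $t\ge4$ orders of height 2 suffice. The
remaining case, height 2 and $t=3$, was settled more than thirty years
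later by Felsner, Musta\c{t}\u{a} and Pergel~\cite{FMP}. Their hard
instances have maximum degree 5 and arbitrarily large girth. In contrast,
the incidence order of a graph has dimension at most 3 exactly when the
graph is planar, by Schnyder's theorem~\cite{S}.

The proof in~\cite{FMP} is the only one we know. Its clause gadget
consists of a double star with eight arms (a \emph{rotor}), an enclosing
cycle, two anchoring paths and three gates. Its variable gadget has
another rotor, a shielding path and a further gate. The analysis locates
the arms of a rotor in six regions of a triangle, and the representations
are given through drawings.

We show that a double star with six arms does both jobs. Joining two of
its arms by a path forbids exactly one of the eight possible patterns of
truth values, which is what a clause requires. A second such path leaves
exactly two patterns, which is what a variable requires. No cycles around
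gadgets, anchors, gates or shields are needed, and neither is the analysis
of regions. The result (Theorem~\ref{thm:main}) is that of~\cite{FMP} with
maximum degree 4.

The framework is borrowed. From~\cite{FMP} we take the translation to
triangles, the double star, and the use of Kratochv\'{\i}l's planar
satisfiability problem~\cite{K}. Truth values are carried by the
left-right order of two parallel paths, as in~\cite{KP,FMP,MP}. Our
variable gadget joins two occurrences by a pair of paths and splits off a
third. This follows the pattern of~\cite{FMP} and, more closely, of the
truth-splitter of Musta\c{t}\u{a} and Pergel~\cite{MP}, who reach degree 4
for intersection graphs of segments and pseudosegments. What we add is the
tree lemma, the clause gadget with a single extra path, and the common
template for all representations.

\subsection{Outline of the paper}

Section~\ref{sec:triangles} relates dimension to triangles and proves the
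\emph{footprint lemma} and the \emph{tree lemma}.
Section~\ref{sec:reduction} constructs a graph $G_\Phi$ from a formula
$\Phi$ and shows that it has dimension at most 3 exactly when $\Phi$ is
satisfiable. Section~\ref{sec:open} records what remains open. No result
of~\cite{FMP} is assumed.

\section{Dimension Three and Triangles}\label{sec:triangles}

Let $\one=(1,1,1)$ and let $\Sigma\subset\RR^3$ be the plane
$p_1+p_2+p_3=0$. For a vector $b$ with nonnegative coordinate sum put
\[
  \Delta(b)=\{p\in\Sigma : p\le b\}.
\]
This is an equilateral triangle if the sum is positive, and the point $b$
if it is zero. Homotheties always have a positive factor. The following
fact also appears in~\cite{FMP}.

\begin{proposition}\label{prop:triangles}
An order has dimension at most $3$ if and only if it is the containment
order of a family of homothetic triangles. Points may be admitted as
degenerate triangles.
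\end{proposition}

\begin{proof}
The maximum of $p_i$ on $\Delta(b)$ is $b_i$. Hence
$\Delta(b)\subseteq\Delta(b')$ if and only if $b\le b'$. Given a suborder
of $\RR^3$, add a large multiple of $\one$ to all vectors and apply
$\Delta$. Conversely, an affine map takes any family of homothetic
triangles and points to sets of the form $\Delta(b)$.
\end{proof}

We regard an order of height 2 as a bipartite graph with \emph{lower} and
\emph{upper} vertices. A connected bipartite graph has just two transitive
orientations. They are dual, so we may speak of the dimension of the graph.

\subsection{Lemmas for footprints}

Let $G$ be a bipartite graph of dimension at most 3, and identify its
vertices with points of $\RR^3$. Using positions in three linear
extensions as coordinates, we may assume that no two vertices agree in any
coordinate. Small perturbations then preserve the order.

The \emph{footprint} $F(ab)$ of an edge with $a<b$ is the projection of
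the box $\{p: a\le p\le b\}$ to $\Sigma$ along $\one$. It is a convex
hexagon containing the projections of $a$ and $b$, and its sides lie on
the lines $p_i-p_j=b_i-a_j$ with $i\ne j$. After a generic perturbation no
corner of a footprint lies on the boundary of another. Every union of
footprints is then bounded by disjoint simple polygons.

For a subgraph $A$, let $F(A)$ be the union of the footprints of its
edges. If $A$ is connected, then $F(A)$ is path-connected. Two subgraphs
are \emph{independent} if they are disjoint and no edge joins them. The
first lemma is a version for boxes of the disjoint paths lemma
of~\cite{FMP}, whose argument goes back to Schnyder~\cite{S}.

\begin{lemma}[footprint lemma]\label{lem:foot}
Let $a<b$ and $a'<b'$ be edges and let $z\in F(ab)\cap F(a'b')$. Then
$ab'$ or $a'b$ is an edge whose footprint contains $z$. In particular,
independent subgraphs have disjoint footprints.
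\end{lemma}

\begin{proof}
Choose $p$ and $q$ projecting to $z$ with $a\le p\le b$ and
$a'\le q\le b'$. They differ by a multiple of $\one$, so by symmetry
$p\le q$. Then $a\le p\le b'$.
\end{proof}

Next we use Janiszewski's theorem~\cite{N}: if two compact sets in the
plane have connected complements and a connected intersection, then their
union has a connected complement.

\begin{lemma}[tree lemma]\label{lem:tree}
If $T$ is an induced tree in $G$, then $\Sigma\setminus F(T)$ is connected.
\end{lemma}

\begin{proof}
This is clear for a single edge. Otherwise let $w'$ be a leaf of $T$, let
$e=ww'$ be its edge, and put $T'=T-w'$. Consider
$z\in F(e)\cap F(T')$. Since $w'$ has no other neighbor in $T$,
Lemma~\ref{lem:foot} shows that $z\in F(f)$ for an edge $f$ of $T'$ at
$w$. The convex set $F(e)\cap F(f)$ contains both $z$ and the projection
of $w$. So $F(e)\cap F(T')$ is star-shaped. Apply induction and
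Janiszewski's theorem.
\end{proof}

\section{The Reduction}\label{sec:reduction}

\subsection{Decision problems}

We keep the names used in~\cite{FMP}.

\problem{3DH2}{An order $P$ of height 2.}{Is $\dim(P)\le3$?}

\problem{BTCon}{A bipartite graph $G$.}{Is $G$ the containment graph of a
family of homothetic triangles?}

\problem{P-3-Con-3-SAT(4)}{A CNF formula $\Phi$ with three distinct
variables in each clause and at most four occurrences of each variable,
whose variable-clause incidence graph is planar and 3-connected.}{Is
$\Phi$ satisfiable?}

The third problem is NP-complete by a theorem of
Kratochv\'{\i}l~\cite{K}. We also use two standard facts on planar graphs.
A 3-connected planar graph has only one embedding in the sphere, up to
reflection (Whitney~\cite{W}). A planar graph with $n$ vertices and
maximum degree at most 4 has a plane drawing along the lines of an
$O(n)\times O(n)$ grid (Valiant~\cite{V}).

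\subsection{The graph and the idea}\label{ssec:graph}

Embed the incidence graph of $\Phi$ in the plane. Every variable has
degree 3 or 4. Split each vertex of degree 4 into two adjacent vertices of
degree 3, keeping the graph plane. A split preserves 3-connectivity:
if we delete one of the two new vertices and one old vertex, the remaining
old vertices are connected and the other new vertex has a neighbor among
them. The other cases are immediate. We obtain a cubic 3-connected plane
graph $H$ with $n$ vertices, which we call \emph{clause nodes} and
\emph{variable nodes}.

The three edge ends at a node are its \emph{ports}, numbered $1,2,3$
clockwise. Label the ports of a clause node with the corresponding
literals. Label the ports $1,2,3$ at a node of the variable $X$ with
$X,X,\neg X$. The two labels on an edge are then equal or complementary.

\medskip\noindent\textbf{The graph $G_\Phi$.}
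Let $L\ge20$ be an even integer, to be fixed in
Subsection~\ref{ssec:wrap}. A \emph{long path} is a path with new inner
vertices and of length $L$ or $L+1$, whichever keeps the graph bipartite.
\begin{itemize}
\item For each node take lower vertices $u,y_1,y_2,y_3$, upper vertices
  $v,x_1,x_2,x_3$, and the edges $uv$, $ux_i$ and $y_iv$ for $i=1,2,3$.
\item Join $x_1$ to $y_2$ by a long path, called a \emph{link}. At a
  variable node also join $x_2$ to $y_1$ by a link.
\item For an edge of $H$ between port $i$ of a node $s$ and port $j$ of a
  node $t$, add two long paths from the gadget of $s$ to that of $t$,
  called \emph{wires}. If the two labels are equal, the wires join $x_i$
  to $y_j$ and $y_i$ to $x_j$. Otherwise they join $x_i$ to $x_j$ and
  $y_i$ to $y_j$.
\end{itemize}
The graph $G_\Phi$ is connected and has maximum degree 4. Every cycle
contains a long path, so the girth is at least $L$.

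\medskip\noindent\textbf{Words.}
The idea is to read truth values from the clockwise order in which the six
wires leave a gadget. A \emph{word} for a node is a cyclic sequence
$w_1w_2w_3$ in which each $w_i$ is either $x_iy_i$ (port $i$ is
\emph{false}) or $y_ix_i$ (port $i$ is \emph{true}). A choice of one word
for each node is \emph{valid} if
\begin{itemize}
\item[(V1)] the two ports of an edge have the same value when their labels
  are equal, and opposite values otherwise;
\item[(V2)] every clause node has a true port;
\item[(V3)] at every variable node, ports 1 and 2 have the same value and
  port 3 has the opposite value.
\end{itemize}
Conditions (V1) and (V3) say that the ports carry the values of their
labels under one truth assignment. Hence \emph{$\Phi$ is satisfiable if
and only if there is a valid choice of words}.

Two curves running side by side appear in opposite clockwise orders at
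their two ends. By the wiring rule, (V1) therefore says exactly that the
two wires of each edge can run side by side.

\subsection{What the gadget forbids}\label{ssec:forbid}

Suppose that $\dim(G_\Phi)\le3$. We consider footprints on the sphere
$\Sigma\cup\{\infty\}$ and first extract the words.

Delete a middle vertex from each wire. This leaves pairwise independent
connected graphs $G_s$, one for each node $s$. The six half-wires in
$G_s$, each including its end $x_i$ or $y_i$, are its \emph{legs}. By
Lemma~\ref{lem:foot} the sets $F(G_s)$ are pairwise disjoint. For a wire
from $s$ to $t$, the footprint of its two deleted edges contains a
polygonal arc from $F(G_s)$ to $F(G_t)$ with interior outside both sets.
By the same lemma these arcs are disjoint, they miss all other sets
$F(G_r)$, and each end of an arc lies in the footprint of the
corresponding leg. We call this end the \emph{terminal} of the leg.

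Since $H-s$ is connected, all sets $F(G_t)$ with $t\ne s$ and the
interiors of all arcs lie in one component of the complement of $F(G_s)$.
Removing this component from the sphere leaves a closed disk
$D_s\supseteq F(G_s)$ with six terminals on its boundary. The disks are
disjoint: $D_t$ is connected and misses $F(G_s)$, so it lies in the
component removed for $s$.

The disks and arcs form a plane drawing of $H$ with doubled edges. For an
edge $st$ the graph $H-s-t$ is connected, so one side of the two arcs
between $D_s$ and $D_t$ is empty, and they run side by side. By Whitney's
theorem we can orient the sphere so that the ports $1,2,3$ appear
clockwise around every disk. The terminals on $\partial D_s$ now spell a
word for $s$, and these words satisfy (V1).

For the other two conditions we use a consequence of the Jordan curve
theorem: two curves in a closed disk that join interleaved pairs of
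boundary points must meet.

\begin{lemma}[link lemma]\label{lem:link}
If upper and lower letters alternate in the word of $s$, then no link
joins two letters in opposite positions.
\end{lemma}

\begin{proof}
Suppose that the word is $x\,y'\,x'\,y\,x''\,y''$ and that a link joins
$x$ to $y$. Let $P$ be the path formed by $v$ and the legs at $y'$ and
$y''$. Let $Q$ be the path formed by $u$ and the legs at $x'$ and $x''$.
Together with the edge $uv$ they form an induced tree $T$.

A middle edge $m$ of the link is independent of $T$. By
Lemmas~\ref{lem:foot} and~\ref{lem:tree}, some curve leads from $F(m)$ to
the outside of $D_s$ and avoids $F(T)$. Let $\gamma$ be its part up to the
first point $z$ on $\partial D_s$.

Let $A$ consist of the leg at $x$ and the part of the link from $x$ up to
and including $m$. This path is independent of $P$. Thus
$F(A)\cup\gamma$ connects the terminal of $x$ to $z$ within $D_s$ and
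avoids $F(P)$. Since $F(P)$ connects the terminals of $y''$ and $y'$, the
point $z$ lies on the boundary arc $y''\,x\,y'$. The same argument with
$y$ and $Q$ in place of $x$ and $P$ puts $z$ on the boundary arc
$x'\,y\,x''$. These two arcs are disjoint, a contradiction.
\end{proof}

\begin{proposition}\label{prop:sound}
If $\dim(G_\Phi)\le3$, then $\Phi$ is satisfiable.
\end{proposition}

\begin{proof}
If all ports of a node are false, its word is $x_1y_1x_2y_2x_3y_3$, and
$x_1$ is opposite $y_2$. Lemma~\ref{lem:link} excludes this, so (V2) holds.

At a variable node the ports are not all true either, because $x_2$ is
opposite $y_1$ in $y_1x_1y_2x_2y_3x_3$. Moreover, the two links, each
extended by the legs at its ends, are independent paths. So the pairs
$\{x_1,y_2\}$ and $\{x_2,y_1\}$ do not interleave. This excludes
$x_1y_1y_2x_2$ and $y_1x_1x_2y_2$. Hence ports 1 and 2 agree and port 3
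differs, which is (V3).
\end{proof}

\subsection{What the gadget allows}\label{ssec:allow}

For the converse we represent lower vertices by points of $\Sigma$ and
upper vertices by triangles $\Delta(b)$. The \emph{template} consists of
the points and triangles in the following table, together with their
images under all permutations of the coordinates. Each row lists all
triangles of the template that contain the given point, as a comparison of
coordinates shows.

\begin{center}
\begin{tabular}{ll|l}
role & point & contained in $\Delta(b)$ for $b=$\\ \hline
$u$ & $(0,0,0)$ & $(7,7,7)$, all permutations of $(10,0,0)$ and $(9,1,1)$\\
$y$-point & $(5,5,-10)$ & $(7,7,7)$, $(8,5,-10)$, $(5,8,-10)$\\
$y$-point & $(7,7,-14)$ & $(7,7,7)$, $(8,7,-14)$, $(7,8,-14)$\\ \hline
exit & $(10,0,-10)$ & $(10,0,0)$\\
exit & $(9,1,-10)$ & $(9,1,1)$\\
exit & $(8,2,-10)$ & $(8,5,-10)$\\
exit & $(8,6,-14)$ & $(8,7,-14)$
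\end{tabular}
\end{center}

The triangle $\Delta(7,7,7)$ represents $v$. The six other triangles
containing $u$ are the \emph{$x$-triangles}, and each of them contains two
exits. Each of the six $y$-points is joined to two exits by one further
triangle each. We say that these exits \emph{belong} to the $x$-triangle
or the $y$-point. We need two properties.

First, for an exit $p$ the outward ray $\{\lambda p:\lambda>1\}$ meets no
triangle. Indeed, for the four listed exits the first coordinate of
$\lambda p$ exceeds 8. This leaves only $\Delta(10,0,0)$ and
$\Delta(9,1,1)$, and the first two coordinates exclude both.

Second, the listed exits lie in the sector $p_1\ge p_2\ge p_3$, in the
angular order of the table, since $p_2/p_1$ takes the values
$0,\frac19,\frac14,\frac34$. The reflection in the boundary line
$p_2=p_3$ fixes the two $x$-triangles concerned, and the reflection in
$p_1=p_2$ fixes the two $y$-points. So the cyclic order of the 24 exits
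splits into six \emph{blocks}, which belong alternately to two
$x$-triangles and to two $y$-points. In each block the owners of the exits
form the pattern $abba$.

\begin{lemma}[template lemma]\label{lem:template}
Let a word for a node satisfy \textup{(V2)} or \textup{(V3)}, according to
the type of the node. Then the eight vertices of its gadget can be
represented in the template, with a separate exit for each end of a wire
or link, so that the following holds once unused objects are deleted. The
links and wires can be drawn from their exits as disjoint curves that
otherwise avoid all triangles, and the six wires go to infinity in the
clockwise order given by the word.
\end{lemma}

\begin{proof}
Split the word into maximal runs of upper letters and of lower letters.
Each run has length at most 2. If all ports are true, we are at a clause
node, there are six runs, and $x_1$ is next to $y_2$. Otherwise the ports
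are not all equal and there are four runs, so each upper run is next to
each lower run. In both cases every link joins letters in neighboring
runs. At a variable node, (V3) puts $x_1,x_2,y_1,y_2$ in four different
runs.

For each link, insert second copies of its two letters into the gap
between their runs. These copies stand for the ends of the link. Each run
now has one of the forms $a$, $ab$, $aa$, $aab$, $aba$, $baa$. Up to
renaming, all of these are subsequences of $abba$. Assign the runs in
clockwise order to consecutive blocks of the matching kind, and choose
exits accordingly.

Draw all curves along the outward rays. The two exits of a link are
consecutive among the chosen exits, so their rays can be cut off and
joined along a large circle.
\end{proof}

\subsection{Wrap-up}\label{ssec:wrap}

It remains to connect the gadgets by paths of the prescribed lengths. We
use the triangular lattice $\Lambda=\Sigma\cap\ZZ^3$, in which two points
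are adjacent if they differ by a permutation of $(1,-1,0)$. For adjacent
$p$ and $q$, the \emph{unit triangle} $\Delta(\max(p,q))$ has the side
$pq$; the maximum is taken componentwise. Its only other lattice point is
adjacent to both $p$ and $q$.

\begin{proposition}\label{prop:complete}
There is an absolute constant $c$ such that $\dim(G_\Phi)\le3$ whenever
$\Phi$ is satisfiable and $L\ge cn^2$.
\end{proposition}

\begin{proof}
Fix a valid choice of words. Take a drawing of $H$ on an
$O(n)\times O(n)$ grid and map it linearly to $\Sigma$, with grid points
going to $\Lambda$. By Whitney's theorem we may assume that the ports
appear clockwise. Surround each grid point by a parallelogram cell.
Replace each edge by two parallel curves, which cross the sides of cells
at fixed positions. In the cell of each node put a small homothetic copy
of the configuration from Lemma~\ref{lem:template}, and lead its six wires
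to these positions. By (V1) the curves join the correct exits.

Only finitely many kinds of cells are needed, independently of $\Phi$. In
each kind take the curves to be polygonal, with rational corners and with
segments in lattice directions. After scaling by an absolute constant, all
objects have integer coordinates and the curves are lattice paths.
Moreover, no path is adjacent to another path or to a point $u$ or $y_i$,
and the picture contains $O(n^2)$ lattice points.

Shortcut each path to an induced path on a subset of its vertices. Add its
vertices as points and its edges as unit triangles. No unit triangle
contains a third point of the representation, and only the ends of a path
lie in template triangles. We have thus represented $G_\Phi$, except that
the wires and links have some lengths of at most $cn^2$, with the correct
parities.

To lengthen a path, divide one of its lattice edges $pq$ into equal
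segments. Add the division points, and replace the unit triangle by the
homothetic triangles having these segments as sides. The new triangles lie
in the old one. The new points lie in no other unit triangle. They lie in
no template triangle either, since it would then contain both $p$ and $q$.
So each length can be increased by any even number, and we reach $L$ or
$L+1$.

Finally, no triangle contains another, because each contains at least two
points and $G_\Phi$ has no 4-cycle. Proposition~\ref{prop:triangles} gives
$\dim(G_\Phi)\le3$.
\end{proof}

\begin{theorem}\label{thm:main}
The problems \textup{3DH2} and \textup{BTCon} are NP-complete. For every
fixed $g$, this remains true for graphs of maximum degree at most $4$ and
girth at least $g$.
\end{theorem}

\begin{proof}
Three linear orders serve as a certificate for both problems, by
Proposition~\ref{prop:triangles}. Given an instance $\Phi$ of
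P-3-Con-3-SAT(4), let $L$ be the least even integer with
$L\ge\max(20,g,cn^2)$. The graph $G_\Phi$ is constructed in polynomial
time, has maximum degree 4, and has girth at least $g$. By
Propositions~\ref{prop:sound} and~\ref{prop:complete}, it has dimension at
most 3 if and only if $\Phi$ is satisfiable. As $G_\Phi$ is connected,
Proposition~\ref{prop:triangles} shows that this is also equivalent to its
being a triangle containment graph.
\end{proof}

\section{Open questions}\label{sec:open}

Theorem~\ref{thm:main} leaves one value of the maximum degree undecided.
This case was already asked about in~\cite{FMP}.
\begin{itemize}
\item How hard is 3DH2 for graphs of maximum degree 3?
\end{itemize}

The template uses triangles of several sizes, so our argument does not
cover the separate sandwich theorem of~\cite{FMP}. That theorem concerns
points and unit triangles and has degree bound 7.
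\begin{itemize}
\item Is containment of points in unit triangles hard to recognize for
  graphs of maximum degree 4?
\end{itemize}

\begin{thebibliography}{10}\small

\bibitem{DM} B.~Dushnik and E.~W. Miller, Partially ordered sets,
\emph{Amer. J. Math.} 63 (1941), 600--610.

\bibitem{FMP} S.~Felsner, I.~Musta\c{t}\u{a} and M.~Pergel, The complexity
of the partial order dimension problem: closing the gap, \emph{SIAM J.
Discrete Math.} 31 (2017), 172--189. arXiv:1501.01147.

\bibitem{K} J.~Kratochv\'{\i}l, A special planar satisfiability problem
and a consequence of its NP-completeness, \emph{Discrete Appl. Math.} 52
(1994), 233--252.

\bibitem{KP} J.~Kratochv\'{\i}l and M.~Pergel, Geometric intersection
graphs: do short cycles help?, in \emph{Proc. COCOON 2007}, LNCS 4598,
118--128.

\bibitem{MP} I.~Musta\c{t}\u{a} and M.~Pergel, What makes the recognition
problem hard for classes related to segment and string graphs?,
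arXiv:2201.08498, 2022.

\bibitem{N} M.~H.~A. Newman, \emph{Elements of the Topology of Plane Sets
of Points}, 2nd ed., Cambridge University Press, 1951.

\bibitem{S} W.~Schnyder, Planar graphs and poset dimension, \emph{Order} 5
(1989), 323--343.

\bibitem{V} L.~G. Valiant, Universality considerations in VLSI circuits,
\emph{IEEE Trans. Comput.} 30 (1981), 135--140.

\bibitem{W} H.~Whitney, Congruent graphs and the connectivity of graphs,
\emph{Amer. J. Math.} 54 (1932), 150--168.

\bibitem{Y} M.~Yannakakis, The complexity of the partial order dimension
problem, \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 351--358.

\end{thebibliography}
\end{document}
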